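\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{leftmargin=*,itemsep=0.3em,topsep=0.3em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hom}{Hom}

\title[Adjunction with Lagrangian free boundary]{The optimal adjunction inequality for minimal surfaces\\with Lagrangian free boundary}
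\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58E12; Secondary 53D12, 53C42}

\begin{document}
\begin{abstract}
We determine exactly when the topology of a minimal surface with
Lagrangian free boundary forces it to be holomorphic. In an almost
K\"ahler four-manifold we compute the complex and anticomplex tangency
counts separately. This gives an adjunction inequality with a new
boundary term, and a holomorphicity criterion which contains that of
J.~Chen and needs no orientation of the Lagrangian. We then prove the
converse. Every immersed or embedded surface satisfying the inequality
can be deformed to a strictly stable, non-holomorphic minimal surface
after a $C^0$-small change of the compatible metric, and the new metric
is K\"ahler if the old one is. In dimensions six and higher the same
holds without any inequality. The converse also applies to closed
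surfaces. As a further application, we characterize the free-boundary
minimal surfaces on a minimal Lagrangian in a hyperk\"ahler
four-manifold that are holomorphic for some parallel complex structure.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The complex tangencies of a minimal surface in a K\"ahler surface either
fill the surface or are isolated, with indices of one sign. For closed
surfaces this leads to Webster's formulas \cite{Webster,WebsterChern}
and to an adjunction inequality, found also by Eells--Salamon \cite{ES}
and extended to almost K\"ahler four-manifolds by Chen--Tian
\cite{ChenTian}; see \cite{Ream} for further references. J.~Chen
\cite{Chen} recently proved one of these formulas for surfaces with free
boundary on an oriented Lagrangian, and deduced a sufficient condition
for holomorphicity. Here we find the exact topological condition under
which minimality implies holomorphicity.

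Let $(M,g,J,\omega)$ be almost K\"ahler, let $L\subset M$ be an embedded
Lagrangian submanifold, orientable or not, and let $\Sigma$ be a compact
connected oriented surface whose boundary may be empty. A
\emph{free-boundary minimal surface} is a smooth nonconstant map
$$
u:(\Sigma,\partial\Sigma)\longrightarrow(M,L)
$$
which is weakly conformal and harmonic for a complex structure on
$\Sigma$, and whose normal derivative along $\partial\Sigma$ is
orthogonal to $L$. Suppose that $\dim M=4$. As in \cite{Chen},
$\mu_L(u)$ is the Maslov index, and $R(u)$, $P(u)$, $Q(u)$ count branch
points, complex points and anticomplex points with multiplicity, boundary
points having weight $1/2$. Theorem~A of \cite{Chen} assumes that $L$ is
oriented. It states that
\begin{equation}\label{eq:Chen}
\mu_L(u)=2\bigl(Q(u)-P(u)\bigr)
\end{equation}
unless $u$ is $\pm J$-holomorphic, and that $u$ is $J$-holomorphic if it
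is not antiholomorphic and $\mu_L(u)>2Q(u)$.

We use two more invariants, defined in Section~\ref{subsec:invariants}.
One is the Euler number $e(u)$ of the normal bundle relative to $TL$. The
other is a pair of boundary indices $k_\pm(u)\ge0$. When $L$ is
orientable and $\eta$ is the conormal of $u$, both indices equal the sum,
over the boundary circles, of the absolute winding number of $J\eta\in TL$
relative to the boundary tangent. Put
\begin{equation}\label{eq:delta}
d(u)=\chi(\Sigma)+R(u)+e(u),\qquad
\delta_\pm(u)=d(u)\pm\tfrac12\mu_L(u)+k_\pm(u).
\end{equation}

\begin{maintheorem}\label{thm:A}
Let $u$ be a free-boundary minimal surface in an almost K\"ahler
four-manifold.
\begin{enumerate}[label=(\roman*)]
\item If $u$ is not $J$-holomorphic, then
$2P(u)=-d(u)-\tfrac12\mu_L(u)\ge k_+(u)$.
If $u$ is not $J$-antiholomorphic, then
$2Q(u)=-d(u)+\tfrac12\mu_L(u)\ge k_-(u)$.
\item If $\delta_+(u)>0$, then $u$ is $J$-holomorphic. If
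$\delta_-(u)>0$, then $u$ is $J$-antiholomorphic. In both cases $u$
minimizes area in its relative homology class.
\end{enumerate}
\end{maintheorem}

The difference of the two formulas in (i) is \eqref{eq:Chen}. If $u$ is
not antiholomorphic, then $\delta_+=\mu_L-2Q+k_+$, so (ii) contains
Chen's criterion. It can also apply when $\mu_L=0$
(Section~\ref{subsec:mobius}). Unlike the condition $\mu_L>2Q$, it can be
checked without locating any tangency. For instance, a free-boundary
minimal disk with $e(u)\ge0$ is $\pm J$-holomorphic, because
$\delta_++\delta_->0$.

Our main result is that Theorem~\ref{thm:A} cannot be improved in any
class of surfaces, in any ambient manifold. Call an immersion
$u:(\Sigma,\partial\Sigma)\to(M,L)$ \emph{neat} if
$du(T_z\Sigma)\not\subset TL$ for all $z\in\partial\Sigma$. By a
\emph{class} we mean a path component of the space of neat immersions, or
of the space of neat embeddings. In dimension four, $\delta_\pm$ are
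defined for neat immersions and depend only on $\omega$ and the class.

\begin{maintheorem}\label{thm:B}
Let $(M,\omega)$ be symplectic, let $L$ be Lagrangian, and let
$\mathcal C$ be a class.
\begin{enumerate}[label=(\roman*)]
\item If $\dim M=4$, then $\mathcal C$ contains, for some compatible
$J'$, a free-boundary minimal surface that is not $\pm J'$-holomorphic if
and only if
\begin{equation}\label{eq:adjunction}
\delta_+(\mathcal C)\le0\quad\text{and}\quad\delta_-(\mathcal C)\le0.
\end{equation}
\item If $\dim M\ge6$, then every class contains such a surface.
\item Whenever such a surface exists, it can be chosen strictly stable
and arbitrarily $C^0$-close to a given member of $\mathcal C$, with $J'$
arbitrarily $C^0$-close to a given compatible $J$. If $J$ is integrable,
one can take $J'=\psi^*J$ with $\psi$ isotopic to the identity, so that
the new metric is K\"ahler.
\end{enumerate}
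\end{maintheorem}

For orientable $L$, condition \eqref{eq:adjunction} is the single
inequality
$$
\chi(\Sigma)+e+\tfrac12|\mu_L|+k_+\le0.
$$
For closed $\Sigma$ it is the classical adjunction inequality, and
Theorem~\ref{thm:A} is the known result quoted above.
Theorem~\ref{thm:B} appears to be new in that case too. In \cite{Chen}
the sharpness of $\mu_L>2Q$ is shown by a family of disks in
$\mathbb{CP}^1\times\mathbb{CP}^1$. Theorem~\ref{thm:B} implies that, for
oriented $L$, every pair $(P,Q)$ allowed by \eqref{eq:Chen} occurs in
every relative homotopy class (Corollary~\ref{cor:all-counts}). It also
describes the isotopy classes that contain any minimal surface at all for
some compatible metric (Corollary~\ref{cor:existence}).

The proof of Theorem~\ref{thm:B} begins with the cancellation of complex
points, due to Eliashberg--Harlamov \cite{EH} and Forstneri\v c
\cite{Forstneric}, which we use in the form of Gromov's $h$-principle
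\cite{GromovPDR}. We add a normal form along $L$. We then show that, away
from complex points, the first and second variations of area can be
adjusted freely within the compatible metrics, and even within a K\"ahler
class.

Other criteria for disks with Lagrangian boundary, based on holomorphic
variations and partial Maslov indices, are due to Chen--Fraser \cite{CF}
and Tan--Zhang \cite{TZ}. Closed stable non-holomorphic minimal surfaces
for particular K\"ahler--Einstein metrics were constructed by Arezzo
\cite{Arezzo} and Micallef--Wolfson \cite{MW}. The metrics in
Theorem~\ref{thm:B} are not Einstein in general, and Einstein metrics are
more rigid.

\begin{maintheorem}\label{thm:C}
Let $M^4$ be K\"ahler--Einstein with $\Ric=\kappa g$, let $L$ be minimal,
and let $u$ be a free-boundary minimal surface that is not
$\pm J$-holomorphic.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa<0$, then $u$ is Lagrangian if and only if $d(u)=0$.
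\item If $M$ is hyperk\"ahler, the following are equivalent: $u$ is
holomorphic for one of the parallel complex structures; $d(u)=0$; $u$ has
no complex points; $u$ has no anticomplex points.
\end{enumerate}
\end{maintheorem}

A surface without Lagrangian points lacks either complex or anticomplex
points, so (ii) contains \cite[Theorem~C]{Chen}. The closed counterparts
of these statements are due to Wolfson \cite{Wolfson}. For $\kappa>0$,
see Corollary~\ref{cor:monotone}.

Section~\ref{sec:pairs} defines the invariants and computes the tangency
counts. Section~\ref{sec:metric} constructs the deformations of the
metric, and Section~\ref{sec:proofs} proves the three theorems. The
examples in Section~\ref{sec:examples} show the effect of the boundary
indices. They also show that in Theorem~\ref{thm:B} strict stability
cannot be replaced by area minimization, nor $C^0$ by $C^1$.

\section{Bundle pairs, complex tangencies, and boundary indices}
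\label{sec:pairs}
In this section $\dim M=4$. Our convention is $\omega(X,Y)=g(JX,Y)$, and
$\nabla$ is the Levi--Civita connection. Complex scalars act on $TM$
through $J$, and oriented Euclidean plane bundles are regarded as complex
line bundles.

\subsection{Bundle pairs and zero counts}
A bundle pair is a complex vector bundle $E\to\Sigma$ with a maximal
totally real subbundle $F$ over $\partial\Sigma$. We write $\mu(E)$ for
its Maslov index when $F$ is understood \cite[Appendix~C]{MS}. The index
is additive under direct sums, changes sign under conjugation, and equals
$2c_1(E)[\Sigma]$ if $\Sigma$ is closed. We have
$\mu(T\Sigma,T\partial\Sigma)=2\chi(\Sigma)$, and by definition
$\mu_L(u)=\mu(u^*TM,TL)$.

Let $\sigma:(E_1,F_1)\to(E_2,F_2)$ be a continuous morphism of line
bundle pairs with finitely many zeros. Let $Z(\sigma)$ be the sum of the
indices of its interior zeros, plus half the sum of the indices of its
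boundary zeros after reflection. The Maslov index of a pair is the Chern
number of its double, so
\begin{equation}\label{eq:zero-count}
2Z(\sigma)=\mu(E_2)-\mu(E_1).
\end{equation}

\subsection{Local factorization}
Let $z=x+iy$ be a holomorphic coordinate centered at a point of $\Sigma$.
At a boundary point we take $\Sigma=\{y\ge0\}$. Put
$$
a=u_x-Ju_y,\qquad b=u_x+Ju_y.
$$
The following lemma is due to Chen--Tian \cite{ChenTian} in the interior
and to Chen \cite[Section~2.3]{Chen} at the boundary. We include a proof.

\begin{lemma}\label{lem:factor}
Let $u$ be a free-boundary minimal surface. Near $z=0$ we have
$a=z^qa_0$ unless $u$ is antiholomorphic, and $b=\bar z^{\,p}b_0$ unless
$u$ is holomorphic. Here $p,q\ge0$ are integers, and $a_0,b_0$ are
continuous, nowhere zero, and tangent to $L$ along $\partial\Sigma$.
\end{lemma}

\begin{proof}
Since $d\omega=0$, we have $\nabla_{JX}J=-J\nabla_XJ$
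\cite[Lemma~C.7.1]{MS}. Together with $\nabla_xu_y=\nabla_yu_x$ and
$\nabla_xu_x+\nabla_yu_y=0$, this gives
\begin{equation}\label{eq:ab}
\nabla_xa+J\nabla_ya=-(\nabla_aJ)u_y,\qquad
\nabla_xb-J\nabla_yb=(\nabla_bJ)u_y.
\end{equation}
On the boundary $u_x\in TL$ and $u_y\in JTL$, so $a,b\in TL$. Choose a
smooth complex frame of $u^*TM$ whose boundary values span $TL$. In this
frame $a$ becomes a $\C^2$-valued function $f$, real on the boundary,
with $|f_{\bar z}|\le C|f|$. At a boundary point, extend $f$ by
$f(\bar z)=\overline{f(z)}$. The extension is Lipschitz and satisfies the
same inequality. Thus $f_{\bar z}=Df$ for a bounded complex matrix $D$.
By the similarity principle \cite[Section~2.3]{MS}, locally $f=Gh$ with
$G$ continuous and invertible and $h$ holomorphic. Since $\Sigma$ is
connected, either $a\equiv0$ or $a=z^qa_0$ near each point. The boundary
values of $a_0$ lie in $TL$ by continuity. For $b$, replace $J$ by $-J$.
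\end{proof}

Give order $\infty$ to an identically zero section, and let
$r=\min\{p,q\}$. The numbers $r$, $p-r$, $q-r$ are the multiplicities of
the point in $R$, $P$, $Q$, respectively. The sections
$\hat a=z^{-r}a$ and $\hat b=\bar z^{-r}b$ are continuous and do not
vanish together. For $z\ne0$, the vectors
\begin{equation}\label{eq:frame}
\hat a+\hat b,\qquad J(\hat a-\hat b)
\end{equation}
are the images under $2\,du$ of the positive conformal frame
$(z^{-r}\partial_x,iz^{-r}\partial_x)$. Hence the oriented tangent planes
extend over the branch points to a continuous bundle $\cT\subset u^*TM$.
On the boundary, the first vector in \eqref{eq:frame} lies in $TL$ and
the second in $JTL$. Applying \eqref{eq:zero-count} to
$du:T\Sigma\to\cT$ gives
\begin{equation}\label{eq:muT}
\mu(\cT,\cT\cap TL)=2\bigl(\chi(\Sigma)+R(u)\bigr).
\end{equation}
For a neat immersion we put $\cT=du(T\Sigma)$ and $R=0$, so that
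\eqref{eq:muT} again holds. A point is \emph{complex} or
\emph{anticomplex} if $J$ acts on $\cT$ there as the positive or negative
quarter turn, and \emph{totally real} otherwise. The K\"ahler angle is
given by $\cos\alpha=\omega(e_1,e_2)$ for a positive orthonormal frame of
$\cT$.

\subsection{Normal Euler number and boundary indices}
\label{subsec:invariants}
Let $u$ be a free-boundary minimal surface or a neat immersion. Orient
$\cN=\cT^\perp$ so that $\cT\oplus\cN$ has the symplectic orientation.
Along the boundary $TL$ projects onto a real line $\ell\subset\cN$, and
we set
$$
e(u)=\tfrac12\mu(\cN,\ell)\in\tfrac12\Z.
$$
If $\ell$ is trivial, this is the algebraic number of zeros of a normal
field that spans $\ell$ on the boundary.

At a boundary point choose a positive orthonormal frame $(T,\nu)$ of
$\cT$ with $T\in TL$. Let $\xi\in TL$ be the unit vector such that $J\xi$
points along the component of $\nu$ normal to $L$. The pair $(T,\xi)$ is
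determined up to a common sign, so the angle $\theta$ from $T$ to $\xi$
depends only on a local orientation of $L$. Identify a boundary component
$C$ with $\R/\Z$, orient the pullback of $TL$ to $\R$, and lift $\theta$
to a continuous function on $\R$. Then
\begin{equation}\label{eq:theta}
\theta(s+1)=\epsilon\,\theta(s)+2\pi m,\qquad m\in\Z,
\end{equation}
where $\epsilon=1$ if $TL$ is orientable over $C$, and $\epsilon=-1$
otherwise. Define
$$
\bigl(k_+(C),k_-(C)\bigr)=
\begin{cases}
(|m|,|m|)&\text{if }\epsilon=1,\\
(1,0)&\text{if $\epsilon=-1$ and $m$ is even},\\
(0,1)&\text{if $\epsilon=-1$ and $m$ is odd},
\end{cases}
\qquad k_\pm(u)=\sum_Ck_\pm(C).
$$
These numbers do not depend on the choices. The numbers $e$, $\mu_L$ and
$k_\pm$ are unchanged by continuous deformations of a neat immersion and
of $J$. The space of compatible structures is connected, so $\delta_\pm$
depend only on $\omega$ and the class.

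\begin{lemma}\label{lem:angle}
A continuous function satisfying \eqref{eq:theta} takes values in
$2\pi\Z$ at no fewer than $k_+(C)$ points of $C$, and in $\pi+2\pi\Z$ at
no fewer than $k_-(C)$ points. It is homotopic, through such functions,
to a smooth one that attains both bounds and has nonzero derivative at
all these points.
\end{lemma}

\begin{proof}
If $\epsilon=1$, use the intermediate value theorem and the function
$\pi/2+2\pi ms$. If $\epsilon=-1$, then $\theta-\pi m$ is antiperiodic
and therefore vanishes somewhere; use the function $\pi m+\sin\pi s$. The
functions satisfying \eqref{eq:theta} form a convex set.
\end{proof}

\subsection{Two splittings of the pullback bundle}
The splitting $A\oplus B$ below is the one used in \cite{Chen} to prove
\eqref{eq:Chen}. Its comparison with $\cT\oplus\cN$ follows the argument
for closed surfaces \cite{ES,Ream}.

\begin{lemma}\label{lem:splitting}
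Let $u$ be a free-boundary minimal surface, or a neat immersion meeting
$L$ orthogonally. There is a continuous orthogonal splitting
$u^*TM=A\oplus B$ into complex line bundles, each meeting $TL$ in a real
line along $\partial\Sigma$, such that the projections
$$
\pi_A:\cT\to A,\qquad \pi_B:\cT\to\overline B
$$
are morphisms of line bundle pairs. The zeros of $\pi_B$ are the complex
points, and those of $\pi_A$ are the anticomplex points. On the boundary
these are the points with $\theta\in2\pi\Z$ and $\theta\in\pi+2\pi\Z$,
respectively. Moreover,
\begin{equation}\label{eq:indices}
\mu(\overline B)-\mu(\cT)=-d(u)-\tfrac12\mu_L(u),\qquad
\mu(A)-\mu(\cT)=-d(u)+\tfrac12\mu_L(u).
\end{equation}
\end{lemma}

\begin{proof}
For a positive orthonormal frame $(e_1,e_2)$ of $\cT$, put
$a'=e_1-Je_2$ and $b'=e_1+Je_2$. These vectors are Hermitian orthogonal
and do not vanish together. Rotating the frame through an angle $\tau$
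multiplies them by $e^{i\tau}$ and $e^{-i\tau}$. So there is a unique
orthogonal complex splitting with $a'\in A$ and $b'\in B$. It is
continuous, because locally one of the two vectors spans one summand. We
have $\pi_Ae_1=a'/2$ and $\pi_Be_1=b'/2$, which gives the complex
linearity of the projections and identifies their zeros.

On the boundary take $(e_1,e_2)=(T,J\xi)$. Then $a'=T+\xi$ and
$b'=T-\xi$ lie in $TL$, and one of them is nonzero. Since $L$ is
Lagrangian, an orthonormal basis of $TL$ is a unitary basis of $TM$.
Hence $TL=(TL\cap A)\oplus(TL\cap B)$, and
$$
\mu(A)+\mu(B)=\mu_L(u).
$$

Let $I$ equal $J$ on $A$ and $-J$ on $B$. This orthogonal complex
structure induces the opposite orientation, and
$Ie_1=\frac12J(a'-b')=e_2$. Therefore
$$
(u^*TM,I)=A\oplus\overline B=\cT\oplus\overline{\cN}.
$$
Along the boundary, $TL$ is a sum of two real lines in both
decompositions. Computing its Maslov index for $I$ in two ways gives
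$\mu(A)-\mu(B)=\mu(\cT)-2e(u)$. These two equations and \eqref{eq:muT}
give \eqref{eq:indices}.
\end{proof}

\section{Deformations of the compatible metric}\label{sec:metric}
In this section $\dim M=2n\ge4$, and $\omega$ and $L$ stay fixed. A
\emph{modification} of $J$ is a compatible structure $J'$ that equals $J$
outside a compact set. If $J$ is integrable, we also require
$J'=\psi^*J$ for a diffeomorphism $\psi$ isotopic to the identity. A
\emph{small} modification is one that can be chosen arbitrarily
$C^0$-close to $J$. We fix a smooth function $\beta$ on $[0,\infty)$
which equals $1$ near $0$ and vanishes on $[1,\infty)$.

For integrable $J$ we use Moser's method. Write $d^c\phi=-d\phi\circ J$.
Let $\phi=\phi_\varepsilon$ be supported in a fixed compact set, with
\begin{equation}\label{eq:small}
\|\phi_\varepsilon\|_{C^2}\to0,\qquad
\|\phi_\varepsilon\|_{C^3}=O(1)\qquad(\varepsilon\to0).
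\end{equation}
Let $\psi$ be the time-one map of the vector field $X_t$ defined by
\begin{equation}\label{eq:Moser}
\iota_{X_t}(\omega+t\,dd^c\phi)=-d^c\phi.
\end{equation}
Then $\psi^*(\omega+dd^c\phi)=\omega$, and \eqref{eq:small} gives
$\|X_t\|_{C^1}\to0$. Thus $\psi^*J$ is a small modification. Its metric
is $\psi^*(g+h)$, where
\begin{equation}\label{eq:h}
h(X,X)=\nabla^2\phi(X,X)+\nabla^2\phi(JX,JX).
\end{equation}

\begin{lemma}\label{lem:flat}
Let $x_0\in M$. There is a small modification $J'$, equal to $J$ outside
a given neighborhood of $x_0$, and a Darboux chart centered at $x_0$ in
which $J'$ is the standard structure $J_0$ of $\C^n$. If $x_0\in L$, we
can also arrange that $L=\R^n$ in this chart.
\end{lemma}

\begin{proof}
If $J$ is not integrable, take a Darboux chart with $J(x_0)=J_0$. Write
$J=J_0e^Y$, where $Y$ is symmetric, anticommutes with $J_0$, and vanishes
at $0$. Replace $Y$ by $(1-\beta(|z|/\varepsilon))Y$. If $J$ is
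integrable, choose holomorphic coordinates in which
$\omega=\omega_0+dd^cf$ with $f=O(|z|^3)$. The function
$\phi=-\beta(|z|/\varepsilon)f$ satisfies \eqref{eq:small}, the form
$\omega+dd^c\phi$ is standard near $0$, and $\psi$ fixes $0$. So
$\psi^*J$ has the required chart.

Suppose that $x_0\in L$. After a unitary change of this chart, $L$ is
locally the graph of $\nabla f_1$ over $\R^n$, with $f_1$ vanishing to
third order at $0$. The Hamiltonian
$\pm\beta(|z|/\varepsilon)f_1(\operatorname{Re}z)$ has $C^2$-norm
$O(\varepsilon)$. For the appropriate sign, its time-one map carries the
germ of $\R^n$ to that of $L$. Push the complex structure and the chart
forward by this map.
\end{proof}

For an immersion $u$, let $\Sigma^*$ be the open set of totally real
points $z$ with $u^{-1}(u(z))=\{z\}$.

\begin{lemma}\label{lem:variation}
Let $l\in\{1,2\}$. Let $S$ be a smooth function on the normal bundle of
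$u$ which is a homogeneous polynomial of degree $l$ on each fiber and is
supported over a compact subset of $\Sigma^*$. There is a small
modification $J'$, equal to $J$ along $u$, whose metric $g'$ satisfies
\begin{equation}\label{eq:area}
\Area_{g'}(u_t)=\Area_g(u_t)+t^l\int_\Sigma S(V^\perp)\,dA+O(t^{l+1})
\end{equation}
for every smooth variation $u_t$ of $u$ with variation field $V$.
\end{lemma}

\begin{proof}
Extend $u$ and $S$ slightly across $\partial\Sigma$, keeping $S$
compactly supported in the totally real, injective part. A thin normal
tube over a neighborhood of this support is embedded and meets no other
part of the surface. Let $y$ be its fiber coordinate, so that
$y(u_t)=tV^\perp+O(t^2)$. If $h=O(|y|^l)$ is a symmetric two-tensor, then
$$
\Area_{g+h}(u_t)-\Area_g(u_t)
=\tfrac12\int_\Sigma\operatorname{tr}_{u_t^*g}(u_t^*h)\,dA_{u_t}+O(t^{2l}).
$$
So it suffices to prescribe the leading term of
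$\frac12\sum_ih(e_i,e_i)$, where $(e_1,e_2)$ is an orthonormal tangent
frame.

Suppose first that $J$ is not integrable. Extend the projection onto the
tangent plane to a field $\Pi$ of orthogonal projections on the tube. The
endomorphism $Y=\Pi+J\Pi J$ is symmetric and anticommutes with $J$. Along
the surface, $\sum_ig(Ye_i,e_i)=2\sin^2\alpha>0$. Set
$$
f=\beta(|y|/\varepsilon)\,\frac{S(y)}{\sin^2\alpha},\qquad J'=Je^{fY}.
$$
Then $J'$ is compatible with $\omega$, with metric
$g'=g(\cdot,e^{fY}\cdot)$, and $f=O(\varepsilon^l)$. This gives
\eqref{eq:area}.

Suppose now that $J$ is integrable. The normal vectors
$n_i=(Je_i)^\perp$ are orthogonal and have length $\sin\alpha>0$. The
operator
$$
\mathcal D=\tfrac12\bigl(\partial_{n_1}^2+\partial_{n_2}^2\bigr)
$$
on functions on a normal fiber does not depend on the frame. It maps the
homogeneous polynomials of degree $l+2$ onto those of degree $l$. Using a
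smooth right inverse of this surjective bundle map, solve
$\mathcal DW=S$, and put $\phi=\beta(|y|/\varepsilon)W(y)$. This
satisfies \eqref{eq:small}. Modulo $O(|y|^{l+1})$, only two normal
derivatives of $W$ contribute to $\nabla^2\phi$. By \eqref{eq:h},
$h=O(|y|^l)$ and
$$
\tfrac12\textstyle\sum_ih(e_i,e_i)=S(y)+O(|y|^{l+1}).
$$
Thus \eqref{eq:area} holds for $g+h$. The field $X_t$ in
\eqref{eq:Moser} is $O(|y|^{l+1})$. Hence $\psi$ agrees with the identity
to first order along $u$, and $\psi\circ u_t$ differs from $u_t$ by
$O(t^{l+1})$ in $C^1(\Sigma)$. Since
$\Area_{g'}(u_t)=\Area_{g+h}(\psi\circ u_t)$, the structure
$J'=\psi^*J$ has the required properties.
\end{proof}

A free-boundary minimal immersion is \emph{strictly stable} if its second
variation $\mathcal Q$ is positive definite on the normal fields that are
tangent to $L$ along the boundary.

\begin{proposition}\label{prop:minimal}
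Let $u$ be a neat immersion meeting $L$ orthogonally. Suppose that
$\Sigma\setminus\Sigma^*$ is finite and that the mean curvature vector
$H$ vanishes near this set. Then there is a small modification of $J$,
equal to $J$ along $u$, for which $u$ is a strictly stable free-boundary
minimal surface.
\end{proposition}

\begin{proof}
By orthogonality, the first variation of area among surfaces with
boundary on $L$ is $-\int g(H,V)\,dA$. Apply Lemma~\ref{lem:variation}
with $l=1$ and $S(y)=g(H,y)$. Then $u$ is stationary for the new metric,
and $\Sigma^*$ is unchanged.

For this metric, $\mathcal Q(V)$ is the sum of $\int|\nabla^\perp V|^2$
and of interior and boundary integrals of bounded quadratic forms in $V$.
The trace inequality gives a constant $C$ with
$$
\mathcal Q(V)\ge\tfrac12\|V\|_{W^{1,2}}^2-C\|V\|_{L^2}^2.
$$
Let $\rho:\Sigma\to[0,1]$ be smooth, compactly supported in $\Sigma^*$,
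and equal to $1$ outside a set $U$. The embedding $W^{1,2}\subset L^4$
gives
$$
\int_\Sigma(1-\rho)|V|^2\,dA\le C'\Area(U)^{1/2}\|V\|_{W^{1,2}}^2.
$$
Choose $U$ so small that $CC'\Area(U)^{1/2}\le1/4$, and apply
Lemma~\ref{lem:variation} with $l=2$ and $S(y)=C\rho|y|^2$. The first
variation is unchanged. The second variation becomes
$\mathcal Q(V)+2C\int\rho|V|^2\ge\frac14\|V\|_{W^{1,2}}^2$.
\end{proof}

\section{The adjunction inequality, its converse, and rigidity}
\label{sec:proofs}

\subsection{Tangency counts and the holomorphicity criterion}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $u$ is not holomorphic. By Lemma~\ref{lem:factor} and
\eqref{eq:frame}, $\pi_B$ sends the local frame $\hat a+\hat b$ of $\cT$
to $\hat b=\bar z^{\,p-r}b_0$. Here $b_0$ is a local frame of $B$, and
both frames are tangent to $L$ on the boundary. As a map into
$\overline B$, the projection $\pi_B$ therefore has finitely many zeros,
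of index $p-r>0$, and $Z(\pi_B)=P(u)$. Equations \eqref{eq:zero-count}
and \eqref{eq:indices} give $2P=-d-\frac12\mu_L$. By
Lemmas~\ref{lem:angle} and~\ref{lem:splitting}, there are at least $k_+$
complex points on the boundary, and each contributes at least $1$ to
$2P$. The same argument for $\pi_A$ gives the statement about $Q$.

Part (i) shows that $\delta_+\le0$ unless $u$ is holomorphic, and that
$\delta_-\le0$ unless $u$ is antiholomorphic. In these two cases
$\Area(u)=|\int u^*\omega|$. The integral depends only on the relative
homology class, since $\omega|_L=0$. Wirtinger's inequality then shows
that $u$ minimizes area.
\end{proof}

Recall that $L$ is \emph{monotone} if $\mu_L$ is a positive multiple of
$\omega$ on $H_2(M,L)$. Minimal Lagrangians in K\"ahler--Einstein
manifolds with $\kappa>0$ are monotone \cite{CG}. The next corollary is a
counterpart of \cite[Theorem~B]{Chen} with no curvature hypothesis and no
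pointwise hypothesis on $u$.

\begin{corollary}\label{cor:monotone}
Let $\dim M=4$, and let $u$ be a free-boundary minimal immersion whose
class contains an immersion $v$ with $v^*\omega>0$. If $\mu_L(u)>0$, and
in particular if $L$ is monotone, then $u$ is $J$-holomorphic.
\end{corollary}

\begin{proof}
The pair $(v^*TM,TL)$ is the direct sum of the pairs given by the tangent
plane and its symplectic complement. Hence $\mu_L=2\chi(\Sigma)+2e$, and
$\delta_+=\mu_L+k_+>0$.
\end{proof}

\subsection{Normal form and the converse}
We use Gromov's $h$-principle for totally real embeddings in the
following form; see \cite[Section~2.4.5]{GromovPDR},
\cite[Chapter~19]{EM} and \cite[Chapter~7]{CE}.

\begin{theorem}[Gromov]\label{thm:Gromov}
Let $f$ be an embedding of a compact surface $\Sigma_1$ in an almost
complex four-manifold, totally real near a closed set
$K\supset\partial\Sigma_1$. Suppose that $df$ is homotopic to a map with
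totally real image, through injective bundle maps over $f$ that are fixed
near $K$. Then an arbitrarily $C^0$-small isotopy, fixed near $K$,
carries $f$ to a totally real embedding.
\end{theorem}

We also use a standard way of replacing a collar. Let $u$ be a neat
immersion, and let $v$ be a neat immersion of a collar with the same
boundary values. Suppose that their inward derivatives are homotopic as
nowhere zero sections of $TM/TL$. Then the two germs along
$\partial\Sigma$ are joined by a path of neat germs. If $u$ is an
embedding, this path extends to an isotopy of the pair $(M,L)$ supported
in an arbitrarily thin neighborhood of $u(\partial\Sigma)$. If $u$ is an
immersion, do the same in the normal disk bundle of the boundary curve,
to which a collar lifts as an embedding. In both cases a $C^0$-small
deformation within the class makes $u$ equal to $v$ near
$\partial\Sigma$.

The local models at the tangencies are the surfaces
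\begin{equation}\label{eq:models}
z\mapsto(z,\pm\bar z^2),\qquad z\mapsto(\bar z,\pm z^2)
\end{equation}
in $\C^2$. They are minimal, being holomorphic for other constant
orthogonal complex structures, and they are totally real for $z\ne0$. At
the origin the first has a complex point and the second an anticomplex
point. The corresponding zero of $\pi_B$ or $\pi_A$ has index $1$. On the
upper half-plane the models meet $\R^2$ orthogonally, and their boundary
angles at $z=s\in\R$ are
\begin{equation}\label{eq:model-angle}
\theta=\mp2\arctan2s,\qquad \theta=\pi\mp2\arctan2s,
\end{equation}
respectively.

\begin{proposition}\label{prop:normal}
Let $\dim M=4$ and let $u$ be a neat immersion. Then $\delta_\pm(u)$ are
even integers. If \eqref{eq:adjunction} holds, then the hypotheses of
Proposition~\ref{prop:minimal} are satisfied after a small modification
of $J$ and a $C^0$-small deformation of $u$. If $u$ is an embedding, the
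deformation is an isotopy.
\end{proposition}

\begin{proof}
We keep the names $u$ and $J$ after each change. No double points occur
below if $u$ is an embedding.

\textbf{Step 1.} \emph{The boundary.}
Perturb $u$ so that $\gamma=u|_{\partial\Sigma}$ has only transverse
double points in $L$. On each boundary component choose a function
$\theta'$ as in Lemma~\ref{lem:angle}. Call the points where
$\theta'\in\pi\Z$ \emph{special}. There are $k_++k_-$ of them, and we may
assume that none is a double point. Apply Lemma~\ref{lem:flat} at the
images of the special points and at the double points.

By a small isotopy of $L$, extended to $M$, make $\gamma$ a pair of
straight segments near each double point. Near each special point, make
it the boundary parabola of one of the models \eqref{eq:models}. By
\eqref{eq:model-angle}, we can choose the model whose angle crosses the
same multiple of $\pi$ as $\theta'$ in the same direction. We can
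therefore change $\theta'$ to agree with the model angle near that point,
without creating new special points. Let $\xi'\in TL$ be the unit field
at angle $\theta'$ from $T$. Near a double point, adjust $\theta'$
slightly so that $\xi'$ is constant on each segment and its two values
are linearly independent.

Choose a collar $v$ along $\gamma$ with inward direction $J\xi'$. Take it
equal to the models near the special points, and to flat half-planes near
the double points. Since $\theta'$ is homotopic to $\theta$, we can
replace the collar of $u$ by $v$. Now $u$ meets $L$ orthogonally. On a
thin collar it is totally real except at the special points, and
injective except at the double points of $\gamma$. It is minimal near all
of these points.

\textbf{Step 2.} \emph{The interior.}
By general position, we may assume that the remaining multiple points are
finitely many transverse double points, away from a thinner collar. Apply
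Lemma~\ref{lem:flat} at each of them. By an ambient isotopy in a small
ball, make the two sheets locally equal to transverse totally real
planes.

Let $N_+$ and $N_-$ be the relative Euler numbers of the sections $\pi_B$
and $\pi_A$ over the complement of the collar. In the collar, $\pi_B$ has
$k_+$ zeros and $\pi_A$ has $k_-$ zeros, all on the boundary and of index
$1$. By \eqref{eq:zero-count} and \eqref{eq:indices},
$2N_\pm+k_\pm=-d\mp\frac12\mu_L$. That is,
\begin{equation}\label{eq:N}
\delta_\pm=-2N_\pm.
\end{equation}
This proves that $\delta_\pm$ are even.

Assume \eqref{eq:adjunction}, so that $N_\pm\ge0$. Choose $N_++N_-$
further points outside the collar that are not double points, and apply
Lemma~\ref{lem:flat} at their images. Any two germs of oriented surfaces
at the origin of $\R^4$ are related by an ambient isotopy supported in a
small ball. So we can make $u$ equal to $(z,\bar z^2)$ near $N_+$ of these
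points, and to $(\bar z,z^2)$ near the others. By \eqref{eq:N}, the
numbers $N_\pm$ do not change.

\textbf{Step 3.} \emph{Removal of the other tangencies.}
Let $\Sigma_0$ be the complement of the open collar and of small open
disks around the interior model points and the preimages of the interior
double points. It is connected, and $u$ is totally real near
$\partial\Sigma_0$. The models account for all of $N_+$ and $N_-$, so the
relative Euler numbers of $\pi_A$ and $\pi_B$ on $\Sigma_0$ vanish. Hence
there are nowhere zero sections $\sigma_A$ of $\Hom_\C(\cT,A)$ and
$\sigma_B$ of $\Hom_\C(\cT,\overline B)$ over $\Sigma_0$ which equal
$\pi_A$ and $\pi_B$ near $\partial\Sigma_0$.

The pairs $(\pi_A,\pi_B)$ and $(\sigma_A,\sigma_B)$ are nowhere zero
sections of $\Hom_\C(\cT,A\oplus\overline B)$, which has real rank four.
Since $S^3$ is $2$-connected, they are homotopic through nowhere zero
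sections fixed near $\partial\Sigma_0$. Each such section is an injective
map $\cT\to u^*TM$. Its image is spanned by vectors $a'+b'$ and
$Ja'-Jb'$ with $a'\in A$ and $b'\in B$, and is totally real exactly when
both $a'$ and $b'$ are nonzero. We have thus deformed $du$ on $\Sigma_0$
to a totally real bundle map.

Apply Theorem~\ref{thm:Gromov} to a slightly larger subsurface $\Sigma_1$
on which $u$ is still an embedding, with $K$ the closure of
$\Sigma_1\setminus\Sigma_0$. The image of $\Sigma_0$ has positive
distance from that of $\Sigma\setminus\Sigma_1$, so a sufficiently
$C^0$-small isotopy creates no new multiple points. Afterwards
$\Sigma\setminus\Sigma^*$ consists of the model points and the preimages
of the double points, and $u$ is minimal near each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\dim M=4$. Theorem~\ref{thm:A} shows that \eqref{eq:adjunction} is
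necessary. If it holds, apply Proposition~\ref{prop:normal} and then
Proposition~\ref{prop:minimal}. The resulting surface is totally real
outside a finite set, so it is not $\pm J'$-holomorphic. This proves (i),
and (iii) in dimension four.

Let $\dim M=2n\ge6$. A small perturbation makes $u$ an embedding. The
unit field $\xi\in TL$ is defined as in Section~\ref{subsec:invariants}.
It takes values in spheres of dimension $n-1\ge2$, so it is homotopic to
a field $\xi'$ that nowhere equals $\pm T$. Replace the collar of $u$ by
one with inward direction $J\xi'$. Then $u$ is orthogonal to $L$ and
totally real near the boundary. The complex lines have codimension
$2n-2>2$ in the Grassmannian of real two-planes. By jet transversality, a
small interior perturbation makes $u$ totally real everywhere. Now
$\Sigma^*=\Sigma$, and Proposition~\ref{prop:minimal} applies.
\end{proof}

\begin{corollary}\label{cor:existence}
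Let $\dim M=4$. A class of neat embeddings contains a free-boundary
minimal surface for some compatible metric if and only if it satisfies
\eqref{eq:adjunction} or contains a symplectic surface, with either
orientation.
\end{corollary}

\begin{proof}
A minimal embedding that violates \eqref{eq:adjunction} is
$\pm J$-holomorphic, hence symplectic. Conversely, an embedded symplectic
surface is $\pm J$-holomorphic for some compatible $J$. It is then
minimal, and its conormal $\pm JT$ is orthogonal to $L$. The remaining
case is Theorem~\ref{thm:B}.
\end{proof}

\begin{corollary}\label{cor:all-counts}
Let $\dim M=4$, let $L$ be oriented, and suppose that
$\partial\Sigma\ne\emptyset$. Let $v:(\Sigma,\partial\Sigma)\to(M,L)$ be
any map, and let $P,Q\in\frac12\Z_{\ge0}$ satisfy $2(Q-P)=\mu_L(v)$.
After a small modification of $J$, the relative homotopy class of $v$
contains a strictly stable free-boundary minimal immersion, not
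$\pm J$-holomorphic, with tangency counts $P$ and $Q$.
\end{corollary}

\begin{proof}
Since $L$ is oriented, $\mu_L(v)$ is even. Choose $k\in\{0,1\}$ with
$k\equiv2P\equiv2Q\pmod2$. Deform the boundary curve of $v$ to an
immersion, and choose a neat collar with $k_+=k_-=k$. By general
position, $v$ is homotopic to a neat immersion with this collar. Adding a
local double point changes $e$ by $2$ or $-2$, as we wish, and preserves
the homotopy class and the collar. Since $\delta_+$ is even, we can
arrange that $\delta_+=k-2P\le0$. Then
$\delta_-=\delta_+-\mu_L=k-2Q\le0$. Theorem~\ref{thm:B} gives the
surface, and Theorem~\ref{thm:A}(i) gives its counts.
\end{proof}

\subsection{K\"ahler--Einstein rigidity}
The Neumann condition for the K\"ahler angle used below was obtained in
\cite{Chen} by a different computation.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:A}(i), $d(u)=-P(u)-Q(u)$. So $d(u)=0$ exactly when
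$u$ is totally real. Let $\langle\cdot,\cdot\rangle$ be the Hermitian
product on $u^*TM$, linear in the first variable. Since $\nabla J=0$,
equation \eqref{eq:ab} says that $a$ and $b^*=\langle\cdot,b\rangle$ are
holomorphic local sections of $u^*TM$ and its dual. Conformality gives
$\langle a,b\rangle=0$. Away from the zeros of $b$, the section
$$
\sigma=\frac{b\wedge a}{|b|^2}=\frac{\hat b\wedge\hat a}{|\hat b|^2}
\in\Lambda^2_\C u^*TM
$$
is independent of the coordinate and satisfies $\iota_{b^*}\sigma=a$. It
is therefore holomorphic there. It extends continuously over all points
that are not complex, and $|\sigma|=\cot(\alpha/2)$. On the boundary it
lies in the real line $\Lambda^2_\R TL$. This line is parallel along $L$
because $L$ is minimal; see \cite{CG}.

(i) A Lagrangian surface is totally real. Conversely, let $u$ be totally
real. Then $\sigma$ is continuous and nowhere zero on $\Sigma$. It is
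smooth at the branch points by the removable singularity theorem; at the
boundary one first applies Schwarz reflection in a local holomorphic
frame that is real there. Put $f=\log|\sigma|$, so that
$\cos\alpha=\tanh f$. Along the boundary $\nabla_x\sigma\in\R\sigma$.
Hence $\nabla_y\sigma=i\nabla_x\sigma$ is orthogonal to $\sigma$, and
$f_y=0$. The curvature of $\Lambda^2_\C TM$ is the Ricci form
$\kappa\omega$, so
$$
(f_{xx}+f_{yy})\,dx\wedge dy=-\kappa\tanh f\,dA.
$$
Multiplying by $f$ and integrating gives
$\int|df|^2\,dA=\kappa\int f\tanh f\,dA$. As $\kappa<0$, we get
$f\equiv0$, so $u$ is Lagrangian.

(ii) If $u$ is holomorphic for a parallel complex structure, then
$\cos\alpha$ is constant. It differs from $\pm1$ by assumption, so $u$ is
totally real, and the other three conditions follow. It remains to show
that the absence of one kind of tangency implies the first condition.

Write $\sigma=w\Theta$, with $\Theta$ a parallel unit section of
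$\Lambda^2_\C TM$. If there are no complex points, then $w$ is continuous
on $\Sigma$ and holomorphic in the interior. Its boundary values lie on
finitely many lines through $0$. If $w$ were nonconstant, the image of
the interior would be a bounded open set with frontier contained in these
lines. This is impossible, because every complementary sector is
unbounded. If there are no anticomplex points, apply the same argument to
$1/w$. So $w$ is a nonzero constant, and after rotating $\Theta$ we may
assume that $w>0$.

The map $KX=\iota_{\langle\cdot,X\rangle}\Theta$ is a parallel orthogonal
complex structure anticommuting with $J$, and $a=wKb$. From $2u_x=a+b$
and $2u_y=J(a-b)$ we obtain
$$
u_y=\frac{(w^2-1)J+2w\,JK}{w^2+1}\,u_x.
$$
The operator on the right is a parallel complex structure in the
hyperk\"ahler family.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The boundary term is attained and cannot be omitted}
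Let $M=\mathbb{CP}^1\times\mathbb{CP}^1$ carry the product of round
metrics, and let $L=\mathbb{RP}^1\times\mathbb{RP}^1$. On the closed
upper hemisphere define
$$
u=(f_1,\overline{f_2}),\qquad f_1(z)=z^2,\qquad
f_2(z)=\Bigl(\frac{z-1}{z+1}\Bigr)^2.
$$
This immersion is holomorphic for the K\"ahler structure obtained by
reversing the second factor, and $L$ is Lagrangian for that structure
too. So $u$ is a free-boundary minimal disk. It has simple anticomplex
points at $0$ and $\infty$ and simple complex points at $\pm1$. Thus
$P=Q=1$, $\mu_L=0$ and $d=-2$. Along the boundary, $T$ and $\xi$ point
along $(f_1',f_2')$ and $(f_1',-f_2')$, with derivatives taken in arc
length. The critical points of $f_1$ and $f_2$ interlace, so
$(f_1',f_2')$ winds once around the origin and $k_\pm=2$. Both
inequalities in Theorem~\ref{thm:A}(i) are equalities.

On the other hand, for any nonempty oriented $L$ in dimension four, the
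construction in the proof of Corollary~\ref{cor:all-counts} gives a neat
immersed disk with $\mu_L=0$, $k_\pm=2$ and $e=-1$. It satisfies
$\chi+e+\frac12|\mu_L|\le0$, the direct analogue of the inequality for
closed surfaces. But $\delta_+=\delta_-=2$, so a minimal surface in its
class would be both holomorphic and antiholomorphic. The class therefore
contains no minimal surface for any compatible metric.

\subsection{Holomorphicity with Maslov index zero}\label{subsec:mobius}
Let $M$ be the quotient of $\C^2$ by $(z,w)\mapsto(z+1,-w)$, and let
$$
L=\{\operatorname{Im}z\in\{0,1\},\ w\in\R\},
$$
a union of two M\"obius bands. The holomorphic annulus
$\{0\le\operatorname{Im}z\le1,\ w=0\}$ has $\chi=e=\mu_L=0$. On both
boundary circles $TL$ is nonorientable and $\theta\equiv0$, so $k_+=2$
and $\delta_+=2$. For every compatible metric, every free-boundary
minimal annulus in this class is holomorphic, although its Maslov index
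is zero.

\subsection{Limits of the converse}
Strict stability in Theorem~\ref{thm:B} cannot be replaced by area
minimization in the homotopy class. A line in $\mathbb{CP}^2$ has
$\delta_+=6$ and $\delta_-=0$. Add three local double points, each
lowering $e$ by $2$. The resulting class of immersed spheres satisfies
\eqref{eq:adjunction}. However, for every compatible $J$ the homotopy
class of a line contains a $J$-holomorphic sphere \cite{Gromov}, and its
area is smaller than that of any non-holomorphic representative.

Nor can the change of metric be avoided, or made $C^1$-small. Take
$M=\C^2$ and $L=\R^2$, and fix a ball centered at the origin. The
position vector field is tangent to $L$. For every metric sufficiently
$C^1$-close to the Euclidean one on the ball, its flow strictly increases
the area of every surface there to first order. So the ball contains no
free-boundary minimal surface for such a metric. By Theorem~\ref{thm:B},
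it contains strictly stable ones for K\"ahler metrics arbitrarily
$C^0$-close to the Euclidean metric.

\end{document}
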